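\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Log-concavity of first eigenfunctions for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an arbitrary L\'evy process in $\R$. We prove that the Laplace transforms in time of the survival probability $P^x(\tau_D>t)$ are log-concave in $x$ on every bounded interval $D$ if and only if the L\'evy measure of $X$ is unimodal. Under this condition the first Dirichlet eigenfunction is log-concave on the whole interval. No symmetry, scaling or smoothness is assumed. In $\R^d$, $d\ge2$, we prove that among isotropic L\'evy processes which are not compound Poisson, only Brownian motion has log-concave first eigenfunctions on all bounded convex domains.
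\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brascamp and Lieb \cite{BL1976}, the survival probability and the first Dirichlet eigenfunction of Brownian motion in a convex domain are log-concave. We ask which L\'evy processes $X$ have similar properties. For a bounded open set $D$ write $\tau_D=\inf\{t\ge0: X_t\notin D\}$, $\psi_t^D(x)=P^x(\tau_D>t)$ and
$$
\lambda_D=-\lim_{t\to\infty}\frac1t\log\sup_{x\in D}\psi_t^D(x),
\qquad
u_q^D(x)=\int_0^\infty e^{-qt}\psi_t^D(x)\,dt,\quad q>-\lambda_D .
$$
Thus $u_0^D$ is the mean exit time, and for $q>0$ the function $qu_q^D$ is the probability of surviving until an independent exponential time of rate $q$. A L\'evy measure $\nu$ on $\R$ is called \emph{unimodal} if it has a density which is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. We begin with a characterization on the line.

\begin{theorem}\label{main1}
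For a L\'evy process $X$ in $\R$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The L\'evy measure of $X$ is unimodal.
\item[(b)] For every bounded open interval $D$ and every $q>-\lambda_D$ the function $u_q^D$ is log-concave on $D$.
\item[(c)] For every bounded open interval $D$ the function $u_q^D$ is log-concave on $D$ for all sufficiently large $q$.
\end{enumerate}
\end{theorem}

Letting $q\downarrow-\lambda_D$ leads to the first eigenfunction of the killed semigroup $P_t^Df(x)=E^x(f(X_t);\,\tau_D>t)$.

\begin{theorem}\label{main2}
Let $X$ be a L\'evy process in $\R$ with a unimodal L\'evy measure. Assume that $X$ is not a compound Poisson process and that neither $X$ nor $-X$ is a subordinator. Let $D$ be a bounded open interval. Then $\lambda_D<\infty$ and there is a bounded function $\vp_1>0$ on $D$ such that $P_t^D\vp_1=e^{-\lambda_Dt}\vp_1$ for $t>0$. Every bounded nonnegative Borel eigenfunction of the semigroup is a multiple of $\vp_1$. The function $\vp_1$ is log-concave on $D$.
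\end{theorem}

In higher dimensions the situation is the opposite one.

\begin{theorem}\label{main3}
Let $X$ be an isotropic L\'evy process in $\R^d$, $d\ge2$, which is not a compound Poisson process. The first eigenfunction is log-concave on every bounded convex domain if and only if $X$ is a Brownian motion.
\end{theorem}

\begin{remark}
The zero measure is unimodal, and the zero process counts as compound Poisson. In Theorems \ref{main1} and \ref{main2} the drift and the Gaussian part are arbitrary, and the two halves of the L\'evy density are unrelated. For example, Theorem \ref{main2} applies to all stable and self-decomposable processes with non-monotone paths, and to the symmetric processes with truncated or piecewise constant unimodal L\'evy densities of infinite mass.
\end{remark}

The log-concavity question for isotropic stable processes was raised by Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez \cite{BKM2006}. They proved that in $(-a,a)$ the first eigenfunction is concave on $(-a/2,a/2)$, a property called \emph{mid-concavity}. Kulczycki \cite{K2015} proved mid-concavity of $\psi_t^D$ for all symmetric, pure jump L\'evy processes with an infinite unimodal L\'evy measure, and deduced it for $\vp_1$ under a growth condition on the characteristic exponent. That paper is the starting point of the present one. We show in Proposition \ref{sharp} that its interval $(-a/2,a/2)$ cannot be enlarged. So concavity on the whole interval is false in this class, while log-concavity of $\vp_1$ is true by Theorem \ref{main2}.

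Concavity of $\vp_1$ on the whole interval was obtained for various symmetric stable processes in \cite{BK2004}, \cite{KS2014}, \cite{BD2015}, \cite{AJ2024}. Recently De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP2026} proved it for all operators $\phi(-\Delta)$ with a complete Bernstein function $\phi$. They also proved log-concavity in balls for these operators, and showed that for the fractional Laplacian it fails in thin ellipsoids. Power concavity of the mean exit time of isotropic stable processes from convex domains is established in \cite{LSZ2026}. These results rest on scaling or on the theory of complete Bernstein functions. On the line they concern symmetric processes with completely monotone L\'evy densities. Theorems \ref{main1} and \ref{main2} need only monotonicity of the density, and by Theorem \ref{main1} this is the exact condition for $u_q^D$.

The argument of Brascamp and Lieb requires log-concave transition densities, and the reflection argument of \cite{K2015} requires symmetry. We use neither. For a compound Poisson process we differentiate the equation for $u=u_q^D$ once. When the L\'evy density is unimodal, the result is a translation invariant and order preserving equation for $u'/u$. We then compare $u'/u$ with its translates. This is in the spirit of the sliding method of Berestycki and Nirenberg \cite{BN1991} and of the two-point maximum principles in \cite{Ko1983}, \cite{AC2011}. The general case follows by approximation.

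The plan of the proof of Theorem \ref{main3} comes from the counterexample in \cite{DFGP2026}: in a thin domain, concentration of the eigenfunction and log-concavity together contradict a polynomial lower bound produced by a single jump. The new point is to obtain concentration without any scaling or regularity of the L\'evy measure.

We do not prove log-concavity of $\psi_t^D$ at a fixed time $t$. In the generality of Theorem \ref{main1} it is false (Remark \ref{fixedtime}). For symmetric processes with a unimodal L\'evy measure we leave it open.

Section 2 contains notation and auxiliary facts. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

A function $f\ge0$ on a convex set is \emph{log-concave} if $f(\theta x+(1-\theta)y)\ge f(x)^\theta f(y)^{1-\theta}$ for all $x,y$ and $\theta\in(0,1)$. We will use the following fact \cite[Theorem 10.8]{R1970}. If finite convex functions on an open interval converge to finite limits on a dense subset, then they converge everywhere to a finite convex function.

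A L\'evy process in $\R$ satisfies $E^0e^{i\xi X_t}=e^{-t\Psi(\xi)}$, where
$$
\Psi(\xi)=\frac{\sigma^2\xi^2}{2}-i\gamma\xi+\int_\R\left(1-e^{i\xi z}+i\xi z\one_{\{|z|<1\}}\right)\nu(dz).
$$
If the L\'evy measure $\nu$ is unimodal, its density is also denoted by $\nu$. A symmetric pure jump process is unimodal in the sense of \cite{K2015} exactly when $\nu$ is unimodal \cite{W1983}.

By the Markov property the nonincreasing function $t\mapsto\|\psi_t^D\|_\infty$ is submultiplicative. Hence $\lambda_D\in[0,\infty]$ is well defined and
\begin{equation}\label{fekete}
e^{-\lambda_Dt}\le\|\psi_t^D\|_\infty\le C_\mu e^{-\mu t},\qquad t>0,\quad \mu<\lambda_D .
\end{equation}
In particular $u_q^D$ is bounded for $q>-\lambda_D$. It is positive on $D$ by right continuity of paths.

Let $D=(a,b)$ and $D_\eps=(a+\eps,b-\eps)$. Quasi-left continuity of $X$ gives $\tau_{D_\eps}\uparrow\tau_D$ a.s.\ as $\eps\downarrow0$. Therefore $\psi_t^{D_\eps}\uparrow\psi_t^D$. Moreover, with $I_t=\inf_{s\le t}X_s$ and $S_t=\sup_{s\le t}X_s$, the event $\{\tau_D>t\}$ coincides a.s.\ with $\{a<I_t,\ S_t<b\}$. Thus
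\begin{equation}\label{infsup}
\psi_t^D(x)=P^0(a<x+I_t,\ x+S_t<b).
\end{equation}
If the exponents of L\'evy processes $X^n$ converge pointwise to $\Psi$, then $X^n\to X$ in law in the Skorokhod space \cite[Corollary VII.3.6]{JS2003}. Since $X$ is a.s.\ continuous at any fixed time, this gives
\begin{equation}\label{weak}
(I_t^n,S_t^n)\longrightarrow(I_t,S_t)\quad\text{in law, for every } t>0.
\end{equation}

The next lemma is standard. We include the short proof.

\begin{lemma}\label{smalltime}
Let $x\in D=(a,b)$ and $\nu(\{a-x\})=\nu(\{b-x\})=0$. Then
$$
\lim_{t\downarrow0}\frac{P^x(\tau_D\le t)}{t}=\kappa_D(x):=\nu((-\infty,a-x])+\nu([b-x,\infty)).
$$
\end{lemma}

\begin{proof}
Let $0<4\delta<\operatorname{dist}(x,D^c)$. Write $X=x+Y+Z$, where $Z$ is the sum of the jumps of modulus greater than $\delta$. Put $Y_t^*=\sup_{s\le t}|Y_s|$. Doob's inequality gives $P(Y_t^*>\delta)=O(t)$. At the first time when $|Y|>\delta$ we have $|Y|\le2\delta$, so the strong Markov property gives $P(Y_t^*>3\delta)\le P(Y_t^*>\delta)^2=O(t^2)$. The probability that $Z$ has two or more jumps in $[0,t]$ is also $O(t^2)$.

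Outside these two events, $X$ can leave $D$ by time $t$ only if $Z$ has exactly one jump $z$. It does leave if $x+z\notin[a-3\delta,b+3\delta]$, and it does not if $x+z\in D_{3\delta}$. So the lower and upper limits of $P^x(\tau_D\le t)/t$ lie between $\nu(\{z:x+z\notin[a-3\delta,b+3\delta]\})$ and $\nu(\{z:x+z\notin D_{3\delta}\})$. Let $\delta\downarrow0$.
\end{proof}

Now let $X$ be an isotropic L\'evy process in $\R^d$ (symmetric if $d=1$). Then $\Psi(\xi)=\sigma^2|\xi|^2/2+\int(1-\cos\xi\cdot z)\,\nu(dz)$ with a rotation invariant $\nu$. The process is compound Poisson exactly when $\sigma=0$ and $\nu(\R^d)<\infty$. Its Dirichlet form is
$$
\cE(f)=\cE(f,f)=\frac{\sigma^2}{2}\|\nabla f\|_2^2+\frac12\int_{\R^d}\|f(\cdot+z)-f\|_2^2\,\nu(dz).
$$
The form of the process killed outside $D$ is the restriction of $\cE$ to the closure $\cF_D$ of $C_c^\infty(D)$ in the norm $(\cE(f)+\|f\|_2^2)^{1/2}$ \cite[Theorem 4.4.3]{FOT2011}. The space $\cF_D$ contains the Lipschitz functions with compact support in $D$. It is stable under multiplication by bounded smooth functions with bounded gradient.

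If $D$ is bounded and $\Psi(\xi)\to\infty$ as $|\xi|\to\infty$, then $\cF_D$ embeds compactly in $L^2(D)$. Hence $\cE$ has a nonnegative minimizer $\vp$ on $\{f\in\cF_D:\|f\|_2=1\}$. If $\lambda$ is the minimum, then
\begin{equation}\label{weakeq}
\cE(\vp,f)=\lambda\int_D\vp f\,dx,\qquad f\in\cF_D .
\end{equation}
This is the first eigenfunction in Theorem \ref{main3}. Its log-concavity means that it is a.e.\ equal to a log-concave function.

\section{The log-concavity on an interval}

We call a function $K$ on $\R$ \emph{admissible} if it is positive, integrable, of class $C^1$, and $zK'(z)<0$ for all $z\ne0$. Everything in this section depends on the following proposition.

\begin{proposition}\label{sliding}
Let $K$ be admissible, $\rho>0$ and $\beta\in\R$. Suppose that $u$ is continuous and positive on $[a,b]$ and
\begin{equation}\label{inteq}
\rho u(x)=\beta+\int_a^bK(y-x)u(y)\,dy,\qquad x\in[a,b].
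\end{equation}
Then $u\in C^1([a,b])$ and $u'/u$ is strictly decreasing.
\end{proposition}

\begin{proof}
Extend $u$ by zero outside $[a,b]$ and put $k=-K'$, so that $zk(z)>0$ for $z\ne0$. The right side of \eqref{inteq} is of class $C^1$. Differentiating, we see that $p=u'/u$ is continuous on $[a,b]$ and
\begin{equation}\label{peq}
\rho\,p(x)=\int_\R k(z)\,\frac{u(x+z)}{u(x)}\,dz,\qquad x\in[a,b].
\end{equation}
For $x=a$ only $z>0$ contributes, and for $x=b$ only $z<0$. Hence $p(a)>0>p(b)$.

Let $L=b-a$ and
$$
m(h)=\max\{p(x+h)-p(x):\ a\le x\le b-h\},\qquad 0<h\le L.
$$
The function $m$ is continuous and $m(L)<0$. We have to show that $m<0$ on $(0,L]$. By the intermediate value theorem it suffices to show that $m$ has no zero.

Suppose that $m(h)=0$ for some $h\in(0,L)$. Then $R(x)=u(x+h)/u(x)$ is nonincreasing on $[a,b-h]$, because $(\log R)'(x)=p(x+h)-p(x)\le0$. Also $p(x_0+h)=p(x_0)$ for some $x_0\in[a,b-h]$. By \eqref{peq},
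\begin{equation}\label{touch}
\int_\R k(z)\Delta(z)\,dz=0,\qquad\text{where}\quad
\Delta(z)=\frac{u(x_0+h+z)}{u(x_0+h)}-\frac{u(x_0+z)}{u(x_0)} .
\end{equation}
We determine the sign of $\Delta$ in three cases.
\begin{itemize}
\item If $a\le x_0+z\le b-h$, then
$$
\Delta(z)=\frac{u(x_0+z)}{u(x_0+h)}\,\bigl(R(x_0+z)-R(x_0)\bigr),
$$
so $z\Delta(z)\le0$.
\item If $x_0+z<a$, then $z<0$ and the second term of $\Delta(z)$ vanishes, so $\Delta(z)\ge0$.
\item If $x_0+z>b-h$, then $z>0$ and the first term vanishes, so $\Delta(z)\le0$. The inequality is strict when $x_0+z\le b$.
\end{itemize}
Thus $k\Delta\le0$ on $\R$, with strict inequality on an interval of length $h$. This contradicts \eqref{touch}.
\end{proof}

\begin{corollary}\label{CP}
Condition {\rm(b)} of Theorem \ref{main1} holds for every compound Poisson process with an admissible L\'evy density $K$.
\end{corollary}

\begin{proof}
Put $c=\int K$. Conditioning on the first jump gives
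$$
\psi_t^D(x)=e^{-ct}+\int_0^te^{-cs}\int_DK(y-x)\psi_{t-s}^D(y)\,dy\,ds,\qquad x\in D.
$$
In particular $\lambda_D\le c$, so $c+q>0$ whenever $q>-\lambda_D$. Taking Laplace transforms we obtain
$$
(c+q)u_q^D(x)=1+\int_DK(y-x)u_q^D(y)\,dy,\qquad x\in D.
$$
The right side is continuous and positive on $\overline D$, so Proposition \ref{sliding} applies.
\end{proof}

\begin{lemma}\label{approx}
If $\nu$ is unimodal, then $\Psi$ is a locally uniform limit of exponents of compound Poisson processes with admissible L\'evy densities.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of all such limits. It is closed under addition and under locally uniform convergence. For $K\in L^1(\R)$ write $\Psi_K(\xi)=\int(1-e^{i\xi z})K(z)\,dz$, and note that $\|\Psi_K\|_\infty\le2\|K\|_1$.

First, $\Psi_K\in\mathcal C$ for every integrable unimodal density $K$. Indeed, by the layer cake formula $K$ is an $L^1$ limit of finite positive combinations of indicators of compact intervals containing $0$. Such an indicator is an $L^1$ limit of smooth compactly supported functions which are nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Adding $\eps e^{-z^2}$ to one of these functions makes it admissible.

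Now let $\eps\downarrow0$. For $K=\frac32\sigma^2\eps^{-3}\one_{(-\eps,\eps)}$ we get $\sigma^2\xi^2/2\in\mathcal C$. For $K=2s\eps^{-2}\one_{(0,\eps)}$ and $K=2s\eps^{-2}\one_{(-\eps,0)}$, where $s\ge0$, we get $\mp is\xi\in\mathcal C$. Finally, $\nu_n=\min(\nu,n)$ is integrable and unimodal, so
$$
\frac{\sigma^2\xi^2}{2}-i\xi\Bigl(\gamma-\int_{-1}^1z\nu_n(z)\,dz\Bigr)+\Psi_{\nu_n}(\xi)
$$
belongs to $\mathcal C$. These functions converge locally uniformly to $\Psi$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) $\Rightarrow$ (b). Let $X^n$ be the compound Poisson processes given by Lemma \ref{approx}. Fix $D=(a,b)$, $q>-\lambda_D$ and a small $\eps>0$. Denote by $\psi_t^n$ and $u^n$ the functions $\psi_t^{D_\eps}$ and $u_q^{D_\eps}$ for the process $X^n$. By \eqref{infsup}, \eqref{weak} and the portmanteau theorem, for $t>0$ and $x\in D_\eps$ we have
\begin{equation}\label{liminf}
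\liminf_{n\to\infty}\psi_t^n(x)\ge\psi_t^{D_\eps}(x).
\end{equation}
In the same way, if $x_n\in D_\eps$ and $x_n\to x$, then
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\psi_t^n(x_n)\le P^0(a+\eps\le x+I_t,\ x+S_t\le b-\eps)\le\psi_t^D(x).
\end{equation}

Choose $q'\in(-\lambda_D,q)$ and $T>0$ such that $\|\psi_T^D\|_\infty<e^{q'T}$. By \eqref{limsup} and compactness of $\overline{D_\eps}$, we have $\|\psi_T^n\|_\infty\le e^{q'T}$ for large $n$. For these $n$ the Markov property gives
\begin{equation}\label{domin}
\|\psi_t^n\|_\infty\le e^{|q'|T}e^{q't},\qquad t>0.
\end{equation}
So $q$ is in the range of Corollary \ref{CP} for $X^n$ and $D_\eps$, and $u^n$ is log-concave on $D_\eps$.

Let $x,y\in D_\eps$, $\theta\in(0,1)$ and $z=\theta x+(1-\theta)y$. We use \eqref{limsup} and \eqref{domin} at the point $z$, and \eqref{liminf} at the points $x$ and $y$. Fatou's lemma gives
\begin{align*}
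u_q^D(z)\ge\limsup_{n\to\infty}u^n(z)
&\ge\liminf_{n\to\infty}u^n(x)^\theta u^n(y)^{1-\theta}\\
&\ge u_q^{D_\eps}(x)^\theta\,u_q^{D_\eps}(y)^{1-\theta}.
\end{align*}
Since $u_q^{D_\eps}\uparrow u_q^D$ as $\eps\downarrow0$, the function $u_q^D$ is log-concave.

The implication (b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a). Let $x\in D$ satisfy the assumption of Lemma \ref{smalltime}; this excludes only countably many points. Then $P^x(\tau_D\le t)\le C_xt$ for all $t>0$. By dominated convergence,
$$
q\bigl(1-qu_q^D(x)\bigr)=\int_0^\infty e^{-s}\,q\,P^x(\tau_D\le s/q)\,ds\longrightarrow\kappa_D(x),\qquad q\to\infty.
$$
Hence the functions $-q\log(qu_q^D)$, which are convex for large $q$, converge to $\kappa_D$ outside a countable set. So $\kappa_D$ agrees with a convex function outside a countable set.

Take $D=(0,n)$ and let $n\to\infty$. It follows that $N(x)=\nu((-\infty,-x])$ agrees with a convex function on $(0,\infty)$ outside a countable set. As $N$ is monotone and convex functions are continuous, they agree everywhere. Thus $N$ is convex, which means that $\nu$ has a nondecreasing density on $(-\infty,0)$. The intervals $D=(-n,0)$ give the corresponding statement on $(0,\infty)$.
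\end{proof}

\begin{remark}\label{fixedtime}
In (b) one cannot replace $u_q^D$ by $\psi_t^D$. Let $X_t=X_0-t+Z_t$, where $Z$ is compound Poisson with the unimodal L\'evy density $\one_{(0,1)}$, and let $D=(0,3)$. The function $\psi_1^D$ is positive near $x=1$. By \eqref{infsup},
$$
\psi_1^D(1+)-\psi_1^D(1)=P^0(I_1=-1,\ S_1<2)\ge e^{-1}.
$$
So $\psi_1^D$ is discontinuous at $1$ and cannot be log-concave.
\end{remark}

\section{The first eigenfunction on an interval}

Until the end of the proof of Theorem \ref{main2} we assume its hypotheses. Let $D=(a,b)$ and
$$
Gf(x)=\int_0^\infty e^{-t}P_t^Df(x)\,dt,\qquad U(dy)=\int_0^\infty e^{-t}P^0(X_t\in dy)\,dt.
$$
Functions on $D$ are extended by zero. We first collect the properties of $G$ which replace the usual assumptions on the transition density.

\begin{lemma}\label{resolvent}
Let $f\ge0$ be a bounded Borel function on $D$.
\begin{enumerate}
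\item[(i)] The measure $U$ has a density $U\in L^1(\R)$, and $Gf(x)\le\int f(y)U(y-x)\,dy$.
\item[(ii)] $Gf$ is lower semicontinuous on $D$.
\item[(iii)] $G\one_J>0$ on $D$ for every nonempty open interval $J\subset D$.
\item[(iv)] If $Gf\not\equiv0$, then $G^2f>0$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\sigma>0$ or $\nu(\R)=\infty$, then $X_t$ has an absolutely continuous law \cite[Theorem 27.7]{S1999}. Otherwise $X$ is the sum of a nonzero drift and a compound Poisson process with absolutely continuous jumps. In this case the time before the first jump and the time after it both give absolutely continuous contributions to $U$. The inequality is obvious.

(ii) As in \eqref{infsup},
$$
Gf(x)=E^0\int_0^\infty e^{-t}f(x+X_t)\one_{\{a-I_t<x<b-S_t\}}\,dt .
$$
If $x_n\to x$, then $\int|f(x_n+y)-f(x+y)|\,U(y)\,dy\to0$ by (i). The indicator is lower semicontinuous in $x$, so Fatou's lemma applies.

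(iii) Let $x\in D$ and $y\in J\setminus\{x\}$. By right continuity of paths it is enough to show that, with positive probability, $X$ started at $x$ visits $J$ before $\tau_D$. Replacing $X$ by $-X$ if necessary, we may assume that $y>x$.

Suppose that $\nu((0,\infty))>0$. Then $\nu>0$ on some interval $(0,\delta)$. Choose $n$ with $r=(y-x)/n<\delta$, and then a small $\eta>0$. Write $X=x+Y+Z$, where $Z$ is the sum of the jumps with sizes in $(r-\eta,r+\eta)$. For small $t$, with positive probability $Z$ has exactly $n$ jumps in $[0,t]$ and $\sup_{s\le t}|Y_s|<\eta$. On this event $\tau_D>t$ and $X_t\in J$.

Suppose that $\nu((0,\infty))=0$. Then $X$ has no positive jumps and $-X$ is not a subordinator. Fix $a'\in(a,x)$. The process hits $y$ before going below $a'$ with probability $W(x-a')/W(y-a')>0$, where $W$ is its scale function \cite[Theorem 8.1]{Ky2014}.

(iv) By (ii) we have $Gf\ge c\one_J$ for some $c>0$ and some open interval $J$. Apply (iii).
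\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\lambda=\lambda_D$, $\psi_t=\psi_t^D$ and $u_q=u_q^D$.

We first show that $\lambda<\infty$. Let $J$ be an open interval with $\overline J\subset D$. By Lemma \ref{resolvent}(ii) and (iii), $G\one_J\ge c\one_J$ for some $c>0$. Hence, by \eqref{fekete}, for $x\in J$, $-1<\mu<\lambda$ and all $n\ge1$,
$$
c^n\le G^n\one_D(x)=\int_0^\infty\frac{t^{n-1}e^{-t}}{(n-1)!}\,\psi_t(x)\,dt\le\frac{C_\mu}{(1+\mu)^n}.
$$
Therefore $1+\lambda\le1/c$.

Next, $\|u_q\|_\infty\to\infty$ as $q\downarrow-\lambda$. If not, then by monotone convergence $\int_0^\infty e^{\lambda t}\psi_t\,dt\le M$ on $D$ for some $M$. Applying the operator $\int_0^\infty e^{\lambda t}P_t^D\,dt$ to this inequality gives $\int_0^\infty te^{\lambda t}\psi_t\,dt\le M^2$. Since $\psi_t$ is nonincreasing in $t$, we get $(t-1)e^{\lambda(t-1)}\|\psi_t\|_\infty\le M^2$ for $t>1$. This contradicts the lower bound in \eqref{fekete}.

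Now we construct $\vp_1$. By Theorem \ref{main1} the functions $v_q=u_q/\|u_q\|_\infty$ are log-concave. They take values in $[0,1]$, so their total variations are at most $2$. By Helly's theorem there are $q_n\downarrow-\lambda$ such that $v_{q_n}$ converges pointwise on $D$. The limit $\vp_1$ is bounded and log-concave. The resolvent equation reads
\begin{equation}\label{reseq}
v_q=\frac{G\one_D}{\|u_q\|_\infty}+(1-q)Gv_q .
\end{equation}
By dominated convergence, $\vp_1=(1+\lambda)G\vp_1$.

Suppose that $\vp_1\equiv0$. Then $\|v_{q_n}\|_1\to0$. By Lemma \ref{resolvent}(i), for every $N>0$,
$$
\|Gv_{q_n}\|_\infty\le N\|v_{q_n}\|_1+\int_{\{U>N\}}U(y)\,dy .
$$
So $\|Gv_{q_n}\|_\infty\to0$, which contradicts \eqref{reseq} because $\|v_q\|_\infty=1$. Hence $\vp_1\not\equiv0$, and $\vp_1=(1+\lambda)^2G^2\vp_1>0$ by Lemma \ref{resolvent}(iv).

For fixed $x$ the function $g(t)=P_t^D\vp_1(x)$ satisfies $g(t)=(1+\lambda)e^t\int_t^\infty e^{-s}g(s)\,ds$. Thus $g'=-\lambda g$, and $P_t^D\vp_1=e^{-\lambda t}\vp_1$.

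It remains to prove uniqueness. By reflection, $\hat\vp_1(x)=\vp_1(a+b-x)$ is an eigenfunction for the process $-X$. Hunt's switching identity \cite[Theorem II.5]{B1996} then gives, for bounded Borel $f$,
\begin{equation}\label{dual}
\int_D\hat\vp_1\,P_t^Df\,dx=e^{-\lambda t}\int_D\hat\vp_1f\,dx .
\end{equation}
Let $f\ge0$ be bounded and nonzero, with $P_t^Df=e^{-\mu t}f$ for all $t>0$. Then $\mu\ge0$ and $f=(1+\mu)Gf$. So $f>0$ by Lemma \ref{resolvent}(iv), and $\mu=\lambda$ by \eqref{dual}.

For $c>0$ the function $h=(f-c\vp_1)^+$ satisfies $h\le(1+\lambda)Gh$. By \eqref{dual} the two sides have the same integral against $\hat\vp_1$, so they are equal a.e. By Lemma \ref{resolvent}(i) and (iv), either $h=0$ a.e.\ or $h=(1+\lambda)^2G^2h>0$ a.e. As $c$ is arbitrary, $f/\vp_1$ is a.e.\ constant. Applying $G$ shows that it is constant everywhere.
\end{proof}

Formula \eqref{dual} has the following probabilistic meaning.

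\begin{corollary}
Under the assumptions of Theorem \ref{main2}, the killed process has a quasi-stationary distribution with a log-concave density, proportional to $\vp_1(a+b-x)$. The Markov semigroup $f\mapsto e^{\lambda_Dt}\vp_1^{-1}P_t^D(\vp_1f)$ has an invariant distribution with a log-concave density, proportional to $\vp_1(x)\vp_1(a+b-x)$.
\end{corollary}

We end this section by showing that the mid-concavity theorem of \cite{K2015} is optimal. In particular, log-concavity cannot be replaced by concavity in Theorem \ref{main2}.

\begin{proposition}\label{sharp}
Let $D=(-1,1)$ and $\theta\in(1/2,1)$. Let $X$ be the symmetric pure jump process with the L\'evy density $\one_{(-1/2,1/2)}(z)+\eps z^{-2}$. If $\eps>0$ is small enough, then $\vp_1$ is not concave on $(1/2,\theta)$, and neither is $\psi_t^D$ for large $t$.
\end{proposition}

\begin{proof}
Let $Tg(x)=\int_D\one_{\{|x-y|<1/2\}}g(y)\,dy$. This operator is compact and self-adjoint on $L^2(D)$, and $T^5$ has a strictly positive kernel. So its largest eigenvalue $\rho$ is simple, with a positive normalized eigenfunction $f$. The Dirichlet form of $X$ is $\|g\|_2^2-\langle Tg,g\rangle+\eps\cE^*(g)$, where $\cE^*\ge0$ does not depend on $\eps$.

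Let $(\lambda_\eps,f_\eps)$ be the first eigenpair of $X$, with $f_\eps>0$ and $\|f_\eps\|_2=1$. Test functions from $C_c^\infty(D)$ show that $\limsup_{\eps\to0}\lambda_\eps\le1-\rho$. On the other hand, $\lambda_\eps\ge1-\langle Tf_\eps,f_\eps\rangle$. Hence $\langle Tf_\eps,f_\eps\rangle\to\rho$ and $f_\eps\to f$ in $L^2(D)$. The functions $f_\eps$ are even and log-concave, so $f$ is even and nonincreasing on $[0,1)$.

The equation $\rho f=Tf$ shows that $f$ is continuous and that
$$
\rho f'(x)=-f(x-1/2)<0,\qquad x\in(1/2,1).
$$
For $y\in(0,1/2)$ it gives $\rho f'(y)=f(1/2+y)-f(1/2-y)$. This is negative, because $f(1/2+y)<f(1/2)\le f(1/2-y)$. Therefore $\rho f''(x)=-f'(x-1/2)>0$ on $(1/2,1)$.

Concavity on an interval is preserved under $L^2$ limits. So $f_\eps$ is not concave on $(1/2,\theta)$ for small $\eps$. The statement about $\psi_t^D$ follows in the same way, since $e^{\lambda_\eps t}\psi_t^D\to f_\eps\int_Df_\eps$ in $L^2(D)$ as $t\to\infty$ (see \cite[Section 4]{K2015}).
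\end{proof}

\section{The first eigenfunction in higher dimensions}

In this section $d\ge2$ and $X$ is isotropic and not compound Poisson. We write $x=(x_1,x')\in\R\times\R^{d-1}$, and $B'_w$ is the open ball in $\R^{d-1}$ of radius $w$ centred at $0$. Put
$$
H(w)=\frac{\sigma^2}{w^2}+\int_{\R^d}\Bigl(1\wedge\frac{|z|^2}{w^2}\Bigr)\nu(dz),
\qquad
V(w)=\sigma^2+\int_{\{|z'|<2w\}}(1\wedge z_1^2)\,\nu(dz).
$$
The function $H$ is nonincreasing, and $H(w)\to\infty$ as $w\to0$. Since $d\ge2$, the mean of $1-\cos\xi\cdot z$ over the sphere $|z|=r$ is at least $c(1\wedge r^2|\xi|^2)$. Hence $\Psi(\xi)\ge cH(1/|\xi|)\to\infty$ as $|\xi|\to\infty$, and first eigenfunctions exist on all bounded domains.

For functions on $\R^{d-1}$ let
$$
\cE'(g)=\frac{\sigma^2}{2}\|\nabla g\|_2^2+\frac12\int_{\R^d}\|g(\cdot+z')-g\|_2^2\,\nu(dz).
$$
Let $\Lambda(w)$ be the infimum of $\cE'(g)$ over Lipschitz functions $g$ with compact support in $B'_w$ and $\|g\|_2=1$. The next lemma says that motion along a thin tube costs much less than confinement to the tube.

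\begin{lemma}\label{tube}
For $0<w\le1$ we have
$$
\Lambda(w)\ge H(w)/18,\qquad V(w)\le C_d\,wH(w).
$$
Moreover, $\cE(f)\ge\Lambda(w)\|f\|_2^2$ for $f\in C_c^\infty(\R\times B'_w)$.
\end{lemma}

\begin{proof}
Let $g$ be as in the definition of $\Lambda(w)$. For $z'\ne0$ put $n=\lceil2w/|z'|\rceil\le3\max(1,w/|z'|)$. The functions $g$ and $g(\cdot+nz')$ have disjoint supports, so $\sqrt2\le n\|g(\cdot+z')-g\|_2$. Thus
$$
\frac12\|g(\cdot+z')-g\|_2^2\ge\frac19\Bigl(1\wedge\frac{|z'|^2}{w^2}\Bigr)\ge\frac19\,\frac{|z'|^2}{|z|^2}\Bigl(1\wedge\frac{|z|^2}{w^2}\Bigr).
$$
The spherical mean of $|z'|^2/|z|^2$ is $(d-1)/d\ge1/2$. A translation by a vector of length $2w$ also gives $\sqrt2\le2w\|\nabla g\|_2$. This proves the first inequality.

For the second one, note that $\sigma^2\le w\cdot\sigma^2/w^2$, and that $z_1^2\le w\cdot|z|^2/w^2$. This takes care of the Gaussian part and of the region $|z|\le w$. If $r>w$, the proportion of the sphere $|z|=r$ on which $|z'|<2w$ is at most $C_d(w/r)^{d-1}\le C_dw/r$. It remains to note that $(1\wedge r^2)/r\le1$.

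Finally, let $f\in C_c^\infty(\R\times B'_w)$ and $g(x')=\|f(\cdot,x')\|_{L^2(\R)}$. Then $g$ is Lipschitz and $\|g\|_2=\|f\|_2$. The triangle inequality in $L^2(\R)$ gives $\|g(\cdot+z')-g\|_2\le\|f(\cdot+z)-f\|_2$ and $\|\nabla g\|_2\le\|\nabla f\|_2$. Hence $\cE(f)\ge\cE'(g)\ge\Lambda(w)\|f\|_2^2$.
\end{proof}

For $0<w\le1$ consider the bounded convex domain
$$
\Omega_w=\{x\in\R^d:\ 0<x_1<5,\ |x'|<w(1-x_1/10)\}.
$$
Let $\vp_w$ be any first eigenfunction of $\Omega_w$ with $\|\vp_w\|_2=1$, and let $\lambda_w$ be its eigenvalue. Along a suitable sequence of widths, $\vp_w$ concentrates near the wider end.

\begin{proposition}\label{concentration}
For every $\delta\in(0,1)$ there are a constant $C$ and arbitrarily small $w$ such that
$$
\int_{\{x_1>3\delta\}}\vp_w^2\,dx\le Cw^{1/2}.
$$
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\delta$ and $d$. Put $v=w(1-\delta/10)$ and $\varrho=(1-\delta/5)/(1-\delta/10)<1$. Then
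$$
(0,\delta)\times B'_v\subset\Omega_w,\qquad \Omega_w\cap\{x_1\ge2\delta\}\subset\R\times B'_{\varrho v}.
$$

First we bound $\lambda_w$ from above. Fix $\chi\in C_c^\infty((0,\delta))$ with $\|\chi\|_2=1$, and let $g$ be as in the definition of $\Lambda(v)$. Put $R_\chi(z_1)=\langle\chi(\cdot+z_1),\chi\rangle$ and $R_g(z')=\langle g(\cdot+z'),g\rangle$. For $f(x)=\chi(x_1)g(x')$ we have
$$
\tfrac12\|f(\cdot+z)-f\|_2^2=\bigl(1-R_g(z')\bigr)+R_g(z')\bigl(1-R_\chi(z_1)\bigr).
$$
Here $|R_g(z')|\le\one_{\{|z'|<2w\}}$ and $0\le1-R_\chi(z_1)\le C(1\wedge z_1^2)$. Hence $\cE(f)\le\cE'(g)+CV(w)$, and so
\begin{equation}\label{upper}
\lambda_w\le\Lambda(v)+CV(w).
\end{equation}

Next let $\zeta$ be a smooth function of $x_1$ with $0\le\zeta\le1$, equal to $0$ for $x_1\le2\delta$ and to $1$ for $x_1\ge3\delta$. Equation \eqref{weakeq} with the test function $\zeta^2\vp_w$ gives the usual localization formula
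\begin{align*}
\cE(\zeta\vp_w)-\lambda_w\|\zeta\vp_w\|_2^2
&=\frac{\sigma^2}{2}\int|\nabla\zeta|^2\vp_w^2\,dx\\
&\quad+\frac12\iint\bigl(\zeta(x+z)-\zeta(x)\bigr)^2\vp_w(x)\vp_w(x+z)\,dx\,\nu(dz).
\end{align*}
Since $\int\vp_w(x)\vp_w(x+z)\,dx\le\one_{\{|z'|<2w\}}$, the right side is at most $CV(w)$. Approximating $\vp_w$ by functions from $C_c^\infty(\Omega_w)$, we get from Lemma \ref{tube} that $\cE(\zeta\vp_w)\ge\Lambda(\varrho v)\|\zeta\vp_w\|_2^2$. The same lemma gives $V(w)\le CwH(w)\le CvH(v)\le Cv\Lambda(v)$. Together with \eqref{upper} this yields
\begin{equation}\label{gapineq}
\bigl(\Lambda(\varrho v)-\Lambda(v)-Cv\Lambda(v)\bigr)\|\zeta\vp_w\|_2^2\le Cv\Lambda(v).
\end{equation}

We now choose the width. There are infinitely many $j\ge1$ such that
$$
\Lambda(\varrho^{j+1})\ge(1+\varrho^{j/2})\Lambda(\varrho^j).
$$
Otherwise the sequence $\Lambda(\varrho^j)$ would be bounded, because $\prod_j(1+\varrho^{j/2})<\infty$, whereas $\Lambda(\varrho^j)\ge H(\varrho^j)/18\to\infty$. For such $j$ and $v=\varrho^j$, inequality \eqref{gapineq} gives $(v^{1/2}-Cv)\|\zeta\vp_w\|_2^2\le Cv$. The assertion follows by taking $j$ large.
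\end{proof}

On the other hand, a single jump carries a definite amount of mass towards the narrow end.

\begin{lemma}\label{onejump}
Assume that $\nu(\{2\le|z|\le3\})>0$. There is $c>0$ such that for $0<w\le1$
$$
\int_{\{x_1>1\}}\vp_w\,dx\ge c\,w^{d+1}\int_{\Omega_w}\vp_w\,dx .
$$
\end{lemma}

\begin{proof}
Fix nonnegative functions $\eta_1\in C_c^\infty((1,5))$ and $\eta_2\in C_c^\infty(B'_{1/2})$ with $\eta_1=1$ on $[3/2,4]$ and $\eta_2=1$ on $B'_{1/4}$. Then $\eta(x)=\eta_1(x_1)\eta_2(x'/w)$ belongs to $C_c^\infty(\Omega_w)$. The generator
$$
\cA\eta(x)=\frac{\sigma^2}{2}\Delta\eta(x)+\frac12\int\bigl(\eta(x+z)+\eta(x-z)-2\eta(x)\bigr)\nu(dz)
$$
satisfies $\|\cA\eta\|_\infty\le Cw^{-2}$.

Let $x\in\Omega_w$ with $x_1<1$. Then $\cA\eta(x)=\int\eta(x+z)\,\nu(dz)$. If $2\le|z|\le3$, $z_1>0$ and $|x'+z'|<w/4$, then $|z'|<5/4$ and $z_1>3/2$, so $\eta(x+z)=1$. These $z$ cover a proportion at least $cw^{d-1}$ of each sphere $|z|=r$ with $r\in[2,3]$. By isotropy, $\cA\eta(x)\ge cw^{d-1}$.

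By \eqref{weakeq} we have $\int\vp_w\cA\eta\,dx=-\cE(\vp_w,\eta)=-\lambda_w\int\vp_w\eta\,dx\le0$. Therefore
$$
cw^{d-1}\int_{\{x_1<1\}}\vp_w\,dx\le Cw^{-2}\int_{\{x_1>1\}}\vp_w\,dx,
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $\nu=0$, the assertion is the theorem of Brascamp and Lieb \cite[Theorem 6.1]{BL1976}. Let $\nu\ne0$. After multiplying $X$ by a constant, we may assume that $\nu(\{2\le|z|\le3\})>0$. Put $\delta=1/(20(d+1))$ and let $w$ be one of the widths given by Proposition \ref{concentration}. Suppose that $\vp=\vp_w$ is log-concave, and put
$$
I=\int\vp\,dx,\qquad M=\sup\vp,\qquad F(s)=\frac1I\int_{\{x_1>s\}}\vp\,dx .
$$

We first pass from the $L^2$ estimate of Proposition \ref{concentration} to an $L^1$ estimate. Integrate the inequality $\vp(x)^{1/2}\vp(y)^{1/2}\le\vp((x+y)/2)$ in $x$ and take the supremum over $y$. This gives $M^{1/2}\int\vp^{1/2}\,dx\le2^dI$. Also $1=\int\vp^2\,dx\le MI$. Hence $\int\vp^{1/2}\,dx\le2^dI^{3/2}$. By H\"older's inequality,
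$$
F(3\delta)\le\frac1I\Bigl(\int_{\{x_1>3\delta\}}\vp^2\,dx\Bigr)^{1/3}\Bigl(\int\vp^{1/2}\,dx\Bigr)^{2/3}\le Cw^{1/6}.
$$

By Pr\'ekopa's theorem \cite{P1973}, marginals of log-concave functions are log-concave, so $F$ is log-concave. Since $F(0)=1$, Lemma \ref{onejump} gives
$$
F(3\delta)\ge F(1)^{3\delta}\ge c^{3\delta}w^{3\delta(d+1)}=c^{3\delta}w^{3/20}.
$$
As $3/20<1/6$, the last two estimates are incompatible for small $w$. So there are arbitrarily small $w$ for which $\vp_w$ is not log-concave.
\end{proof}

\end{document}
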